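\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}_\Gamma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Besov Traces of Harmonic Functions on Chord-arc Curves:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $0<s<1$. Wei and Zinsmeister proved that on either side
$\Omega$ of a radial-Lipschitz curve $\Gamma$, the harmonic functions with
\[
  \iint_\Omega|\nabla u|^p\dist(\cdot,\Gamma)^{(1-s)p-1}\,dA<\infty
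\]
have trace space $B^s_{p,p}(\Gamma)$ whenever $|s-1/p|\le1/2$. We give a short
proof of this theorem, endpoints included, and of their versions of it for
chord-arc curves. Both seminorms are compared with one weighted sum over arcs
of the circle. The Poisson extension is then dominated by $T^*T$, where $T$ is
a discrete Hardy operator, and $T$ is bounded by H\"older's inequality. The
proof uses no singular integral, Bergman projection, interpolation, extension
theorem or density argument.
\end{abstract}

\section*{AI disclosure}
This paper was written by an AI system. The sources of the ideas it borrows
are listed in Section~\ref{subsec:statements}.

\section{Introduction and statement of the results}

\subsection{Introduction}
Douglas \cite{Dou} expressed the Dirichlet integral of a harmonic function in
the unit disk $\D$ as a double integral of its values on the circle $\T$. Each
side of his formula belongs to a two-parameter family that makes sense on any
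rectifiable Jordan curve $\Gamma\subset\mathbb C$. Let $\Omega$ be one of the
two components $\Omega_i$ and $\Omega_e\ni\infty$ of
$\widehat{\mathbb C}\setminus\Gamma$. Fix $1<p<\infty$ and $0<s<1$, and put
\[
  p'=\frac p{p-1},\qquad \alpha=(1-s)p-1,\qquad \delta(z)=\dist(z,\Gamma).
\]
For $F\in W^{1,1}_{\rm loc}(\Omega)$ and $f\in L^p(\Gamma)$, set
\[
  \E_\Omega(F)^p=\iint_\Omega|\nabla F|^p\delta^\alpha\,dA,\qquad
  [f]^p=\int_\Gamma\int_\Gamma
  \frac{|f(z)-f(\zeta)|^p}{|z-\zeta|^{1+sp}}\,|dz|\,|d\zeta|.
\]
The harmonic functions of finite energy $\E_\Omega$ form the space
$\mathcal B^s_{p,p}(\Omega)$, and the functions with $[f]<\infty$ form the
Besov space $B^s_{p,p}(\Gamma)$. At $\infty$, harmonicity and other local
conditions refer to the coordinate $\iota(z)=1/\bar z$.

On the circle it is classical that the second space consists of the traces of
the first; see \cite[Chapter~V]{Stein}. For bounded Lipschitz domains, the
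Dirichlet problem with Besov data was studied by Jerison and Kenig \cite{JK}.
Wei and Zinsmeister \cite{WZ1} treated both sides of a \emph{chord-arc} curve,
that is, a curve on which the shorter arc between any two points has length at
most a fixed multiple of their distance. They found the exact range of $(s,p)$
for the class of \emph{radial-Lipschitz} curves
$\{z_0+\rho(\theta)e^{i\theta}\}$, where $\rho$ is positive, $2\pi$-periodic
and Lipschitz. This parametrization is bi-Lipschitz on $\T$, so such curves are
chord-arc.

The proof in \cite{WZ1} starts from weighted trace and extension theorems.
One range of parameters is obtained from weighted bounds for the Hilbert and
Beurling transforms and real interpolation. Others follow by complex
interpolation with known results for $p=\infty$ and for $sp=1$, and the range
$p<2$, $sp<1$ has an argument of its own. In a sequel \cite{WZ2}, the same
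authors reduce the interior problem to the B\'ekoll\'e--Bonami theorem on the
Bergman projection. That route is more uniform, but it still needs the trace
and extension theorems, and an approximation argument to identify the boundary
values. Our purpose is to give one direct argument for all these ranges, on
both sides of the curve.

\subsection{Statement of main theorems}\label{subsec:statements}
Let $\varphi_i:\D\to\Omega_i$ and $\varphi_e:\iota(\D)\to\Omega_e$ be
conformal maps with $\varphi_e(\infty)=\infty$, and let $\varphi$ be the one
belonging to $\Omega$. If $f\circ\varphi\in L^1(\T)$, we denote by
$\mathcal P_\Omega f$ the Poisson integral of $f\circ\varphi$ composed with
$\varphi^{-1}$. Constants implied by $\lesssim$ and $\asymp$ may depend on
$\Gamma$, $\varphi$ and the exponents, but not on functions, points or arcs.

\begin{theo}\label{thm:trace}
Let $\Gamma$ be chord-arc. To each $F\in W^{1,1}_{\rm loc}(\Omega)$ of finite
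energy one can assign, linearly, a function $\Tr F\in B^s_{p,p}(\Gamma)$ with
\[
  [\Tr F]\lesssim\E_\Omega(F).
\]
If $F$ is continuous up to $\Gamma$, then $\Tr F=F|_\Gamma$. If Lipschitz
functions $F_j$ converge to $F$ in $W^{1,p}(\Omega\cap U,\delta^\alpha dA)$
for some neighborhood $U$ of $\Gamma$, then $F_j|_\Gamma\to\Tr F$ in
$L^p(\Gamma)$.
\end{theo}

By the last assertion, $\Tr$ agrees with the trace that is defined by
completion in \cite{WZ1}. The main theorem is the converse. The Muckenhoupt
classes $A_r$ appearing in it are recalled in Section~\ref{subsec:facts}.

\begin{theo}\label{thm:main}
Let $\Gamma$ be chord-arc, and assume one of the following:
\begin{itemize}
\item[\rm(i)] $|\varphi'|\in A_r$ on $\T$ and $|s-\frac1p|\le\frac1r$, for
some $1<r<\infty$;
\item[\rm(ii)] $\frac1{2p}<s<\frac12+\frac1{2p}$.
\end{itemize}
Then $\mathcal P_\Omega f$ is defined for every $f\in B^s_{p,p}(\Gamma)$, and
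\[
  \E_\Omega(\mathcal P_\Omega f)\asymp[f],\qquad \Tr\mathcal P_\Omega f=f.
\]
Moreover, $\Tr$ is a bijection of $\mathcal B^s_{p,p}(\Omega)$ onto
$B^s_{p,p}(\Gamma)$.
\end{theo}

Case (i) contains the three parts of \cite[Theorem~1.4]{WZ1}. Part (a) is the
choice $r=\min\{p,p'\}$, which allows every $s\in(0,1)$, and parts (b) and (c)
are the choice $r=2$. Case (ii) contains \cite[Theorem~1.7]{WZ1}, where
$1/p\le s<1/2+1/(2p)$. The next statement is \cite[Corollary~1.5]{WZ1}.

\begin{cor}\label{cor:radial}
If $\Gamma$ is radial-Lipschitz and $|s-1/p|\le1/2$, then the conclusions of
Theorem~\ref{thm:main} hold on both sides of $\Gamma$. In particular,
\[
  \Tr\mathcal B^s_{p,p}(\Omega_i)=B^s_{p,p}(\Gamma)
  =\Tr\mathcal B^s_{p,p}(\Omega_e).
\]
\end{cor}

Whenever Theorem~\ref{thm:main} applies, combining it with
Theorem~\ref{thm:trace} gives the almost-Dirichlet principle
$\E_\Omega(\mathcal P_\Omega\Tr F)\lesssim\E_\Omega(F)$. For radial-Lipschitz
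curves and the unweighted energy, $s=1-1/p$, this covers $4/3\le p\le4$. The
counterexamples of \cite{WZ1} and its characterization of chord-arc curves are
separate results, which we do not revisit.

Our contribution is the proof, and we claim no novelty for the ranges. Regions
of the same shape as (i) and (ii) occur, for much more general domains and
operators, in the work of Barton, Mayboroda and Pacati \cite{BMP1,BMP2}. For
interior domains, a band wider than (ii) is obtained in \cite{WZ2} from the
recent integral means estimates of \cite{BIPS}.

The devices we combine also have a history. Describing Besov spaces and traces
by sums over dyadic pieces is familiar from Bourdon and Pajot \cite{BP} and
from Koskela, Soto and Wang \cite{KSW}. Arcozzi, Rochberg and Sawyer
\cite{ARS} reduced problems on analytic Besov spaces to discrete Hardy
inequalities, and $T^*T$ is a close relative of the dyadic model of the
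Bergman projection used by Pott and Reguera \cite{PR}. Estimating a Poisson
integral by mean oscillations is standard in the theory of BMO
\cite[Chapter~VI]{Gar}, and is also done in \cite[Section~7.5]{WZ1}. The
duality $(s,p)\leftrightarrow(1-s,p')$ appears in \cite{WZ2}, and the sums
$S_k$ below are discrete analogues of the moments studied there. As in
\cite{WZ1}, we reach the exterior by inversion, and radial-Lipschitz curves
through a bound on $\arg(z\varphi'/\varphi)$. No result of \cite{WZ1} or
\cite{WZ2} is assumed.

Section~\ref{sec:prelim} puts the two seminorms in discrete form.
Theorems~\ref{thm:trace} and~\ref{thm:main} are proved in
Sections~\ref{sec:trace} and~\ref{sec:reverse}, and
Corollary~\ref{cor:radial} in Section~\ref{sec:radial}.

\section{Notation and preliminary results}\label{sec:prelim}
From now on $\Gamma$ is chord-arc. We write the proofs for $\Omega=\Omega_i$,
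and explain in Section~\ref{subsec:exterior} why they apply to $\Omega_e$.

\subsection{Conformal maps and weights}\label{subsec:facts}
Let $m$ be Lebesgue measure on $\T$ with total mass $1$. For $E\subset\T$,
write $|E|=m(E)$ and let $\ell(E)$ be the length of $\varphi(E)$. We use
Lebesgue's differentiation theorem, Fatou's theorem on Poisson integrals,
Poincar\'e's inequality, and the following four classical facts.
\begin{itemize}
\item[(F1)] (Koebe; \cite[Chapter~1]{Pom}.) For $z\in\D$,
\[
  \delta(\varphi(z))\asymp(1-|z|)|\varphi'(z)|,\qquad
  \Bigl|(1-|z|^2)\frac{\varphi''(z)}{\varphi'(z)}-2\bar z\Bigr|\le4.
\]
\item[(F2)] (\cite{Ahl}, \cite[Chapter~3]{AIM}.) Since $\Gamma$ is a
quasicircle, $\varphi$ extends quasiconformally to the plane and is therefore
quasisymmetric. Thus for each $C$ there is $C'$ such that, in $\overline\D$,
$|z_1-z_2|\le C|z_1-z_3|$ implies
$|\varphi(z_1)-\varphi(z_2)|\le C'|\varphi(z_1)-\varphi(z_3)|$.
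\item[(F3)] (F. and M. Riesz; \cite[Chapter~6]{Pom}.) The derivative
$\varphi'$ has nonzero radial limits almost everywhere, and $d\ell=v\,dm$ with
$v=2\pi|\varphi'|$. In particular, $\ell$ and $m$ have the same null sets.
\item[(F4)] (\cite[Chapter~VI, Section~6]{Gar}.) By definition, $v\in A_r$ if
\[
  \frac1{|I|}\int_Iv^{-1/(r-1)}\,dm
  \lesssim\Bigl(\frac1{|I|}\int_Iv\,dm\Bigr)^{-1/(r-1)}
  \quad\text{for all arcs }I.
\]
In that case there is $\varepsilon>0$ such that $v\in A_q$ for every
$q>r-\varepsilon$.
\end{itemize}

\subsection{Arcs and boxes}
To an arc $I$, possibly $\T$ itself, attach the box
\[
  W_I=\{(1-h)x:\ x\in I,\ |I|/4<h\le|I|\}.
\]

\begin{lemma}\label{lem:geometry}
If $z\in W_I$, and if $x,y\in I$ satisfy $|x-y|\ge|I|/2$, then
\[
  \ell(I)\asymp|\varphi(x)-\varphi(y)|\asymp\delta(\varphi(z))
  \asymp|I|\,|\varphi'(z)|.
\]
\end{lemma}

\begin{proof}
The point $z$ is within $8|I|$ of every point of $I$, and at distance at least
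$|I|/4$ from $\T$. The chord-arc condition and two applications of (F2) give
\[
  \ell(I)\lesssim\diam\varphi(I)\lesssim\delta(\varphi(z))
  \le|\varphi(x)-\varphi(z)|\lesssim|\varphi(x)-\varphi(y)|\le\ell(I).
\]
The remaining comparison is (F1).
\end{proof}

For $n\ge0$, cut $\T$ at the $2^{n+1}$-th roots of unity into half-open arcs,
and let the \emph{generation} $\I_n$ consist of the unions of two adjacent
pieces. Thus $\I_0=\{\T\}$, the arcs of $\I_n$ have measure $2^{-n}$, and each
splits into two halves belonging to $\I_{n+1}$. A point lies in at most two
arcs of each generation. All sums below run over arcs of $\I=\bigcup_n\I_n$.
The boxes of these arcs cover $\D$, at most four times.

For $n\ge1$, let $I_n(x)$ be the arc of $\I_n$ that has $x$ in one of its two
middle quarters, and let $I_0(x)=\T$. Then
\begin{equation}\label{eq:centered}
  x\in J\in\I_{n+1}\ \Longrightarrow\ J\subset I_n(x),\qquad
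  y\in\T\setminus I_n(x)\ \Longrightarrow\ |x-y|\ge2^{-n}.
\end{equation}
Indeed, $J$ consists of the quarter containing $x$ and an adjacent quarter,
while $y$ is separated from $x$ by a full quarter in both directions.

Call $I,J\in\I$ \emph{neighbors} if they meet and their generations differ by
at most one. Then $W_I\cap W_J$ has area $\asymp|I|^2$, and
$\ell(I)\asymp\ell(J)$ by Lemma~\ref{lem:geometry}. Each half of $I$ therefore
carries at least a fixed fraction of $\ell(I)$, and hence at most a fixed
fraction $\sigma<1$. If $J$ meets $I$ and is $k\ge0$ generations later, then
bisecting $I$ $k$ times produces a neighbor of $J$, so
$\ell(J)\lesssim\sigma^k\ell(I)$. Summing geometric series, we get for each
fixed $\varepsilon>0$ and all $x\in I\in\I$
\begin{equation}\label{eq:geometric}
  \sum_{J:\ x\in J\subset I}\ell(J)^\varepsilon\lesssim\ell(I)^\varepsilon,
  \qquad
  \sum_{J\ni x,\ |J|\ge|I|}\ell(J)^{-\varepsilon}\lesssim\ell(I)^{-\varepsilon}.
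\end{equation}

\subsection{The two seminorms as sums over arcs}
For a family of numbers $a=(a_I)_{I\in\I}$, define
\[
  \|a\|_{s,p}^p=\sum_I\ell(I)^{1-sp}|a_I|^p.
\]
Given $f$ on $\Gamma$ and $F$ on $\Omega$, we always write $g=f\circ\varphi$
and $V=F\circ\varphi$, and we set
\begin{gather*}
  a_I=\Bigl(\frac1{\ell(I)^2}\int_I\int_I|g(x)-g(y)|^p\,d\ell(x)\,d\ell(y)
  \Bigr)^{1/p},\\
  b_I=\frac1{|I|}\iint_{W_I}|\nabla V|\,dA,\qquad
  c_I=|I|\operatorname*{ess\,sup}_{W_I}|\nabla V|.
\end{gather*}

\begin{lemma}\label{lem:discrete}
We have $\|a\|_{s,p}\asymp[f]$ and
$\|b\|_{s,p}\lesssim\E_\Omega(F)\lesssim\|c\|_{s,p}$.
\end{lemma}

\begin{proof}
By Tonelli's theorem,
\[
  \|a\|_{s,p}^p=\int_\T\int_\T|g(x)-g(y)|^p
  \sum_{J\ni x,y}\ell(J)^{-1-sp}\,d\ell(x)\,d\ell(y).
\]
For $x\ne y$, take $I\in\I_n$ containing both points, with $n$ maximal. The
inner sum is comparable to $\ell(I)^{-1-sp}$ by \eqref{eq:geometric}. Since
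$y\notin I_{n+1}(x)$, we have $|x-y|\ge|I|/2$, so
$\ell(I)\asymp|\varphi(x)-\varphi(y)|$. This proves the first assertion.

Next, a change of variables gives
\[
  \E_\Omega(F)^p=\iint_\D|\nabla V|^pw\,dA,\qquad
  w=(\delta\circ\varphi)^\alpha|\varphi'|^{2-p}.
\]
By Lemma~\ref{lem:geometry}, $w\asymp|I|^{p-2}\ell(I)^{1-sp}$ on $W_I$. Hence,
using H\"older's inequality on the left,
\begin{equation}\label{eq:box}
  \ell(I)^{1-sp}b_I^p\lesssim\iint_{W_I}|\nabla V|^pw\,dA
  \lesssim\ell(I)^{1-sp}c_I^p.
\end{equation}
Now sum over $I$.
\end{proof}

\subsection{The exterior domain}\label{subsec:exterior}
Translate so that $0\in\Omega_i$. For $\Omega=\Omega_e$, define $\ell$ and $v$
from the conformal map $\varphi=\iota\circ\varphi_e\circ\iota$ of $\D$ onto
the bounded domain $\iota(\Omega_e)$, and put $g=f\circ\iota\circ\varphi$ and
$V=F\circ\iota\circ\varphi$. The identity
$|\iota(z)-\iota(\zeta)|=|z-\zeta|/|z\zeta|$ shows that $\iota$ is
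bi-Lipschitz near $\Gamma$. So $\iota(\Gamma)$ is chord-arc, the Besov
seminorms of $f$ and $f\circ\iota$ are comparable, and
$|\varphi'|\asymp|\varphi_e'|$ on $\T$. The same identity gives
$\delta(\iota(z))\asymp\dist(z,\iota(\Gamma))/|z|$. Since
$|\varphi(z)|\asymp|z|$, a change of variables yields
\[
  \E_{\Omega_e}(F)^p\asymp\iint_\D|\nabla V(z)|^pw(z)|z|^\gamma\,dA(z),
  \qquad\gamma=2p-4-\alpha=(1+s)p-3,
\]
where $w$ is the weight belonging to $\iota(\Omega_e)$. The factor
$|z|^\gamma$ is comparable to $1$ on every box except $W_\T=\{|z|<3/4\}$. On
that box $w\asymp1$, and both $|z|^\gamma$ and $|z|^{-\gamma/(p-1)}$ are
integrable because $-2<\gamma<2(p-1)$. Thus \eqref{eq:box} holds with
$w|z|^\gamma$ in place of $w$, and Lemma~\ref{lem:discrete} holds for
$\Omega_e$. The estimates below involve the energy only through that lemma, so
they apply to both sides of $\Gamma$.

\section{Trace inclusion: Theorem \ref{thm:trace}}\label{sec:trace}
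Let $\E_\Omega(F)<\infty$, and let $V_I$ be the area mean of $V$ over $W_I$.
The boxes are uniformly bi-Lipschitz to disks of radius $|I|$, so Poincar\'e's
inequality gives $\iint_{W_I}|V-V_I|\,dA\lesssim|I|^2b_I$. Averaging over
$W_I\cap W_J$, we obtain
\begin{equation}\label{eq:neighbors}
  |V_I-V_J|\lesssim b_I+b_J\qquad\text{for neighbors }I,J.
\end{equation}
For $x\in I$, put $R_I(x)=\sum_{J:\,x\in J\subset I}b_J$. By H\"older's
inequality and the first sum in \eqref{eq:geometric},
\[
  R_I(x)^p\lesssim\ell(I)^{sp/2}\sum_{J:\ x\in J\subset I}\ell(J)^{-sp/2}b_J^p.
\]
Integrate, sum over $I$, and use the second sum in \eqref{eq:geometric}:
\begin{equation}\label{eq:R}
  \sum_I\ell(I)^{-sp}\int_IR_I^p\,d\ell
  \lesssim\sum_J\ell(J)^{1-sp/2}b_J^p\sum_{I\supset J}\ell(I)^{-sp/2}
  \lesssim\|b\|_{s,p}^p.
\end{equation}

In particular, $R_\T(x)<\infty$ for almost every $x$. If the arcs containing
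$x$ are listed by generation, consecutive ones are neighbors. By
\eqref{eq:neighbors}, the limit
\begin{equation}\label{eq:def-trace}
  g(x)=\lim_{J\ni x,\ |J|\to0}V_J
\end{equation}
therefore exists almost everywhere. We define $\Tr F$ to be the corresponding
function $f$ on $\Gamma$. Bisecting $I$ repeatedly toward $x$ gives
$|g(x)-V_I|\lesssim R_I(x)$ almost everywhere on $I$, and so
$\ell(I)a_I^p\lesssim\int_IR_I^p\,d\ell$. Now \eqref{eq:R} and
Lemma~\ref{lem:discrete} show that
\begin{equation}\label{eq:trace}
  \|\Tr F-V_\T\|_{L^p(\Gamma)}+[\Tr F]\lesssim\E_\Omega(F).
\end{equation}

Linearity and the assertion about continuous $F$ are clear from
\eqref{eq:def-trace}. For the last assertion, take $\chi\in C_c^\infty(U)$
equal to $1$ near $\Gamma$ and to $0$ on the image of $W_\T$ in $\Omega$.
Applying \eqref{eq:trace} to $\chi(F-F_j)$ gives
\[
  \|\Tr F-F_j\|_{L^p(\Gamma)}\lesssim\E_\Omega\bigl(\chi(F-F_j)\bigr)
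  \longrightarrow0.
\]
This proves Theorem~\ref{thm:trace}.\qed

\section{Reverse trace inclusion: Theorem \ref{thm:main}}\label{sec:reverse}
On nonnegative families $a=(a_I)$, consider the Hardy operator and its
transpose,
\[
  (Ta)_I=\sum_{J\subset I}\frac{|J|}{|I|}\,a_J,\qquad
  (T^*a)_I=\sum_{J\supset I}\frac{|I|}{|J|}\,a_J.
\]
Both sums include $J=I$. We first bound these operators, and then show that
the Poisson extension satisfies $c\lesssim T^*Ta$.

\subsection{A discrete Hardy inequality}

\begin{lemma}\label{lem:hardy}
Under either hypothesis of Theorem~\ref{thm:main}, $T$ and $T^*$ are bounded
for the norm $\|\cdot\|_{s,p}$.
\end{lemma}

\begin{proof}
The norms $\|\cdot\|_{s,p}$ and $\|\cdot\|_{1-s,p'}$ are dual under the
pairing $\sum_Ia_Ia'_I$, and each of (i) and (ii) is invariant under
$(s,p)\mapsto(1-s,p')$. So it is enough to treat $T$.

Let $\I(I,k)$ be the set of arcs $J\in\I$ with $J\subset I$ and
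$|J|=2^{-k}|I|$. It has at most $2^{k+1}$ elements. Write $T=\sum_{k\ge0}T_k$,
where $(T_ka)_I=2^{-k}\sum_{J\in\I(I,k)}a_J$, and put
\[
  t=\frac{1-sp}{p-1}=p'\Bigl(\frac1p-s\Bigr),\qquad
  S_k(\tau)=\sup_{I\in\I}\sum_{J\in\I(I,k)}
  \Bigl(\frac{\ell(I)}{\ell(J)}\Bigr)^\tau.
\]
H\"older's inequality gives
\[
  \ell(I)^{1-sp}(T_ka)_I^p
  \le2^{-kp}S_k(t)^{p-1}\sum_{J\in\I(I,k)}\ell(J)^{1-sp}a_J^p.
\]
Each $J$ occurs for at most two arcs $I$, so $T_k$ has norm at most
$2^{1-k}S_k(t)^{1/p'}$. These norms are summable provided that
\begin{equation}\label{eq:growth}
  S_k(t)\lesssim2^{k\kappa}\qquad\text{for some }\kappa<p'.
\end{equation}
If $t\le0$, every term of $S_k(t)$ is at most $1$, and $\kappa=1$ works.
Assume now that $t>0$.

\smallskip
\noindent\textbf{Case (i).}
The hypothesis says that $r\le p'/t$, and $s>0$ says that $1+1/t<p'/t$. By
(F4) we can choose $q$ with $1+1/t\le q<p'/t$ and $v\in A_q$. Put
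$\tau=1/(q-1)\le t$. Jensen's inequality on each $J$, followed by the $A_q$
condition on $I$, gives
\[
  \sum_{J\in\I(I,k)}\frac{|J|^{1+\tau}}{\ell(J)^\tau}
  \le2\int_Iv^{-\tau}\,dm\lesssim\frac{|I|^{1+\tau}}{\ell(I)^\tau}.
\]
Thus $S_k(\tau)\lesssim2^{k(1+\tau)}=2^{kq\tau}$, and
$S_k(t)\le S_k(\tau)^{t/\tau}\lesssim2^{kqt}$. This is \eqref{eq:growth} with
$\kappa=qt$.

\smallskip
\noindent\textbf{Case (ii).}
Let $x\in J\in\I(I,k)$. By the second inequality in (F1), the function
$(1+\lambda)^3|\varphi'(\lambda x)|/(1-\lambda)$ has nonnegative logarithmic
derivative on $0\le\lambda<1$. Comparing its values at $1-|I|$ and $1-|J|$ and
using Lemma~\ref{lem:geometry}, we get $\ell(I)/|I|^2\lesssim\ell(J)/|J|^2$,
that is, $\ell(I)/\ell(J)\lesssim4^k$. Hence $S_k(t)\lesssim2^{k(1+2t)}$, and
$1+2t<p'$ is equivalent to $s>1/(2p)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $f\in B^s_{p,p}(\Gamma)$, let $a$ be its family of oscillations from
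Lemma~\ref{lem:discrete}, and put $g_I=\ell(I)^{-1}\int_Ig\,d\ell$.

\smallskip
\noindent\textbf{Step 1. From arclength to harmonic measure.}
If $J\subset I$ belongs to the generation after that of $I$, then
\begin{equation}\label{eq:step}
  |g_J-g_I|\le\frac{\ell(I)}{\ell(J)}\,a_I\lesssim a_I.
\end{equation}
By (F3) and Lebesgue's theorem, $g_J\to g(y)$ as $J$ shrinks to $y$, for
almost every $y$. Repeated bisection of $I$ therefore gives
$|g(y)-g_I|\lesssim\sum_{J:\,y\in J\subset I}a_J$ almost everywhere on $I$.
We integrate this with respect to $m$:
\begin{equation}\label{eq:osc}
  \frac1{|I|}\int_I|g-g_I|\,dm\lesssim(Ta)_I.
\end{equation}
The right side is finite by Lemmas~\ref{lem:discrete} and~\ref{lem:hardy}.
Taking $I=\T$ shows that $g\in L^1(\T)$. So $F=\mathcal P_\Omega f$ is
defined, and $V$ is the Poisson integral of $g$.

\smallskip
\noindent\textbf{Step 2. The energy estimate.}
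Let $I\in\I_n$ and $z=(1-h)x\in W_I$, with $x\in I$. Put $I_k=I_k(x)$ for
$k<n$, and $I_n=I$. By \eqref{eq:centered},
$\T=I_0\supset I_1\supset\dots\supset I_n$. Given $\zeta\in\T$, let $k$ be the
largest index with $\zeta\in I_k$. Then $|\zeta-z|\ge2^{-k-3}$. For $k\ge n-1$
this holds because $h>2^{-n-2}$, and for $k<n-1$ because
$2|\zeta-z|\ge|\zeta-x|\ge2^{-k-1}$ by \eqref{eq:centered}.

The gradient in $z$ of the Poisson kernel
$\operatorname{Re}\frac{\zeta+z}{\zeta-z}$ has modulus $2|\zeta-z|^{-2}$ and
integral zero over $\T$. Using \eqref{eq:osc} and \eqref{eq:step}, we find
\begin{align*}
  |\nabla V(z)|&\lesssim\sum_{k=0}^n4^k\int_{I_k}|g-g_I|\,dm\\
  &\lesssim\sum_{k=0}^n2^k\Bigl((Ta)_{I_k}+\sum_{j=k}^na_{I_j}\Bigr)
  \lesssim\sum_{k=0}^n2^k(Ta)_{I_k}.
\end{align*}
The last step uses $\sum_{k\le j}2^k\le2^{j+1}$ and $a\le Ta$. Multiplying by
$|I|$ gives $c_I\lesssim(T^*Ta)_I$. By Lemmas~\ref{lem:discrete}
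and~\ref{lem:hardy},
\[
  \E_\Omega(\mathcal P_\Omega f)\lesssim\|c\|_{s,p}
  \lesssim\|T^*Ta\|_{s,p}\lesssim\|a\|_{s,p}\asymp[f].
\]

\smallskip
\noindent\textbf{Step 3. Boundary values and uniqueness.}
The boxes $W_J$ with $J\ni x$ lie in a fixed nontangential region at $x$. By
Fatou's theorem, the limit \eqref{eq:def-trace} of a Poisson integral is
almost everywhere its boundary function. Hence $\Tr\mathcal P_\Omega f=f$, and
Theorem~\ref{thm:trace} gives $[f]\lesssim\E_\Omega(\mathcal P_\Omega f)$.

Finally, let $F$ be any element of $\mathcal B^s_{p,p}(\Omega)$. By the same
two lemmas,
\[
  \iint_\D|\nabla V|\,dA\le\sum_J|J|\,b_J=(Tb)_\T<\infty.
\]
Integration along radii shows that $V(\lambda\,\cdot)$ converges in $L^1(\T)$
as $\lambda\uparrow1$, so $V$ is the Poisson integral of the limit. By the
preceding paragraph, $F=\mathcal P_\Omega\Tr F$. Thus $\Tr$ and
$\mathcal P_\Omega$ are inverse to each other.\qed

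\section{Radial-Lipschitz curves: Corollary \ref{cor:radial}}\label{sec:radial}
We verify hypothesis (i) with $r=2$ on both sides. Assume that $z_0=0$. The
curve $\iota(\Gamma)$ is again radial-Lipschitz, with radial function
$1/\rho$. By Section~\ref{subsec:exterior}, it is therefore enough to show
that $|\varphi'|\in A_2$ for an interior map with $\varphi(0)=0$.

We use the classical argument for spirallike maps \cite[Chapter~2]{Dur}. Let
$L>0$ be a Lipschitz constant for $\log\rho$. For $\varepsilon>0$ we have
$e^{-\varepsilon L}\rho(\theta)\le\rho(\theta\mp\varepsilon)$, so
multiplication by $e^{-\varepsilon(L\pm i)}$ maps $\Omega_i$ into itself. By
Schwarz's lemma,
\[
  \bigl|\varphi^{-1}\bigl(e^{-\varepsilon(L\pm i)}\varphi(z)\bigr)\bigr|\le|z|.
\]
Differentiating at $\varepsilon=0$ shows that the holomorphic function
$H(z)=\varphi(z)/(z\varphi'(z))$ satisfies
$\operatorname{Re}((L\pm i)H)\ge0$, that is,
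$|\operatorname{Im}H|\le L\operatorname{Re}H$. Since $|\varphi(z)|\asymp|z|$,
it follows that $1/|\varphi'|\asymp\operatorname{Re}H$ in $\D$.

By Fatou's lemma, the positive harmonic function $\operatorname{Re}H$
dominates the Poisson integral of its radial limits. If $I$ is any arc and
$z\in W_I$, the Poisson kernel at $z$ is $\gtrsim1/|I|$ on $I$. Together with
Lemma~\ref{lem:geometry}, this gives
\[
  \frac1{|I|}\int_I\frac{dm}{|\varphi'|}\lesssim\operatorname{Re}H(z)
  \asymp\frac1{|\varphi'(z)|}\asymp\frac{|I|}{\ell(I)},
\]
which is the $A_2$ condition. Corollary~\ref{cor:radial} now follows from
Theorem~\ref{thm:main}.\qed

\end{document}
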